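\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\title{Decomposing a triangle-free planar graph into an independent set and a bipartite graph of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every triangle-free planar graph $G$ has an independent set $I$ such that $G-I$ has treewidth at most $15$ and every cycle of $G-I$ is a sum of $4$-cycles of $G$. This is a common strengthening of Gr\"otzsch's theorem and of the theorem of Borodin and Glebov that planar graphs of girth at least five decompose into an independent set and a forest.
\end{abstract}

This paper is motivated by a conjecture of Raspaud and Wang \cite{RW}, which was raised independently by Kawarabayashi and Thomassen \cite{KT}.

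\begin{conjecture}\label{conj}
Every triangle-free planar graph $G$ has an independent set $I$ such that $G-I$ is a forest.
\end{conjecture}

The conjecture would unite two theorems. Gr\"otzsch \cite{Gr} proved that $G-I$ can be made bipartite, and Borodin and Glebov \cite{BG} proved that it can be made a forest if $G$ has no $4$-cycle.

Work on the general case has kept the forest and relaxed the independence of $I$. Dross, Montassier and Pinlou \cite{DMP} obtained a set $I$ inducing a forest of maximum degree at most $5$. Feghali and \v{S}\'amal \cite{FS} lowered the degree to $3$, and Liu and Xu \cite{LX} lowered it to $2$. None of these statements contains either of the two theorems above.

Here we keep $I$ independent and relax the forest. Sets of edges are added modulo $2$, and a set of edges of $G$ is \emph{null} if it is a sum of $4$-cycles of $G$.

\begin{theorem}\label{thm:main}
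Every triangle-free planar graph $G$ has an independent set $I$ such that every cycle of $G-I$ is null and $G-I$ has treewidth at most $15$. If $G$ can be drawn so that every $4$-cycle bounds a face, then $15$ can be replaced by $3$.
\end{theorem}

A null cycle has even length. So $G$ has a proper $3$-coloring in which two color classes together induce a graph of treewidth at most $15$; Conjecture \ref{conj} is the same statement with treewidth at most $1$. To our knowledge no constant bound was known, even without the requirement that $G-I$ be bipartite. If $G$ has no $4$-cycle, then no cycle is null, and we recover the theorem of Borodin and Glebov. We do not prove Conjecture \ref{conj} itself, since our set $I$ may miss some null cycles.

The proof has three steps. The first is an extension theorem for girth five. It is close to the result of \cite{KT}, and its proof adapts that of Thomassen \cite{T03}; we include it to have the exact form that we need. The second step removes $4$-faces by identifying opposite vertices. This operation is classical (see \cite{KZ}), but avoiding triangles is not enough for us: we show that one can also avoid turning a cycle that is not null into a $4$-cycle. The third step recolors quadrangulated discs to bound the treewidth.

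A similar problem for all planar graphs is due to Knauer, Rambaud and Ueckerdt \cite{KRU}, who ask for a decomposition into a forest and an outerplanar graph. More background on Conjecture \ref{conj} can be found in \cite{FS, KT, LX}.

\section{The proof of Theorem \ref{thm:main}}

A \emph{coloring} is any map from a set of vertices to $\{1,2\}$; color $1$ will give the independent set. A vertex of a plane graph is \emph{internal} if it does not lie on the outer face.

Borrowing a term from \cite{FS}, we call $S=(G,P,Q,R,\delta)$ a \emph{scene} if $G$ is a plane graph, $P$, $Q$, $R$ are disjoint subsets of $V(G)$, and $\delta$ is a coloring of $P$. We write $W=Q\cup R$, and we call the vertices outside $P$ \emph{uncolored}. For a subgraph $G'$, the scene $S[G']$ is the restriction of $S$ to $G'$, and $S[X]=S[G[X]]$ for $X\subseteq V(G)$. Let $G^-$ be $G$ without the edges that have both ends in $P$. A coloring of $G$ is \emph{valid} for $S$ if it extends $\delta$, gives color $2$ to all of $Q$, and
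\begin{itemize}
\item[(V1)] no edge of $G^-$ has both ends of color $1$;
\item[(V2)] the vertices of color $2$ induce a forest in $G^-$, each component of which contains at most one vertex of $P\cup R$.
\end{itemize}

We collect four elementary operations in one lemma.

\begin{lemma}\label{lem:tools}
Let $S=(G,P,Q,R,\delta)$ be a scene.
\begin{itemize}
\item[(a)] If $P\subseteq X\subseteq V(G)$ and $\psi$ is valid for $S[X]$, then every valid coloring for $(G,X,Q\setminus X,R\setminus X,\psi)$ is valid for $S$.
\item[(b)] If $G=G_1\cup G_2$ and $V(G_1\cap G_2)\subseteq P$, then the union of valid colorings for $S[G_1]$ and $S[G_2]$ is valid for $S$.
\item[(c)] If $u\notin P$ has at most two neighbors in $P$, and at most one in case $u\in W$, then $S[P\cup\{u\}]$ has a valid coloring.
\item[(d)] Let $X\subseteq P$. Suppose that each uncolored vertex with a neighbor in $X$ has only one such neighbor and is not in $W$. Obtain $S'$ from $S[G-X]$ by adding each such vertex to $Q$ if this neighbor has color $1$, and to $R$ otherwise. Then every valid coloring for $S'$, together with $\delta$, is valid for $S$.
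\end{itemize}
\end{lemma}

\begin{proof}
In (a), (b) and (d), only (V2) needs an argument. In (a), the edges of $G^-$ outside $G[X]$ contribute trees that each contain at most one vertex of $X\cup R$. Adding them to the forest given by $\psi$ creates no cycle and no path between two vertices of $P\cup R$. In (b), two trees from different sides can meet only in a vertex of $P$, which is then the only vertex of $P\cup R$ in either. In (d), each $x\in X$ of color $2$ is joined by one edge to each of several trees, and these trees have no vertex of $P\cup R$ and no other edge to a vertex of color $2$ in $X$. For (c), give $u$ color $2$ if $u\in Q$ or $u$ has a neighbor of color $1$ in $P$, and color $1$ otherwise.
\end{proof}

To \emph{precolor} $u$ is to color it by (c) and move it to $P$ by (a). To \emph{remove} $X$ is to apply (d). We shall also use the following consequence of (a) and (b). If $G=G_1\cup G_2$ and $\psi$ is valid for $S[X]$, where $X=V(G_1)\cup P$, then to find a valid coloring for $S$ it suffices to find one for $G_2$ with $X\cap V(G_2)$ colored by $\psi$.

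A scene is \emph{good} if
\begin{itemize}
\item $G$ has girth at least five, and $W$ is an independent set of vertices on the outer face;
\item $P$ is the vertex set of a path $v_1\dots v_q$, $q\ge1$, which is part of a boundary walk of the outer face; and
\item the \emph{size} of this path, defined as $q$ plus the number of its ends that have a neighbor in $W$, is at most $5$.
\end{itemize}

\begin{theorem}\label{thm:five}
A valid coloring exists for every good scene.
\end{theorem}

Suppose not. Let $S$ be a good scene with no valid coloring, chosen with the fewest uncolored vertices and, subject to this, with $|V(G)|+|E(G)|$ minimum. The next two lemmas describe $S$.

\begin{lemma}\label{lem:conn}
The graph $G$ is $2$-connected, its outer cycle $K$ and the path $v_1\dots v_q$ are induced, no edge joins $P$ to $W$, and every internal vertex has degree at least three.
\end{lemma}

\begin{proof}
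An edge between nonconsecutive vertices of $P$ could be deleted, so the path is induced. A component disjoint from $P$ could be colored separately, after precoloring a vertex on its outer face. So $G$ is connected, and it has at least three vertices by Lemma \ref{lem:tools}(c). Suppose that a cut vertex $c$ splits $G$ into $G_1$ and $G_2$. If $c\in P$, then $S[G_1]$ and $S[G_2]$ are good, since passing to a subpath does not increase the size, and Lemma \ref{lem:tools}(b) applies. If $c\notin P$, say $P\subseteq V(G_1)$, then by minimality we color $S[G_1]$, and then $G_2$ with the colored path $c$. Hence $G$ is $2$-connected.

Suppose that $u\in W$ is adjacent to $v_i$. Two neighbors of $u$ in $P$ would be at distance at least three on the path, making its size at least $6$. So we can precolor $u$. Note that $u$ has no neighbor in $W$. If $uv_i\in E(K)$, then adding $u$ to the path gives a good scene. Otherwise $uv_i$ splits $G$ into two parts, which form good scenes with the paths $v_1\dots v_iu$ and $uv_i\dots v_q$. In both cases minimality gives a valid coloring for $S$. So no edge joins $P$ to $W$.

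Suppose that a chord $ab$ of $K$ splits $G$ into $G_1$ and $G_2$, where $b\notin P$. If $P\subseteq V(G_1)$, we color $S[G_1]$, and then $G_2$ with the path $ab$. By symmetry, the remaining case is that $a=v_i$, $1\le q-i\le2$, and $G_2$ contains $v_i\dots v_q$ while $G_1$ contains $v_1\dots v_i$. Color $S[G_1]$. By the girth, $b$ has no neighbor among $v_{i+1},\dots,v_q$, so with $\delta$ we have a valid coloring for $S[V(G_1)\cup P]$. Now color $G_2$ with the path $bv_i\dots v_q$, whose size is at most $5$. Hence $K$ is induced.

Finally, if an internal vertex $u$ has degree two, color $S[G-u]$. Then give $u$ color $1$ if both its neighbors have color $2$, and color $2$ otherwise.
\end{proof}

\begin{lemma}\label{lem:paths}
Every $5$-cycle of $G$ bounds an inner face. Moreover, let $T$ be a path between $a,b\in V(K)\setminus\{v_2,\dots,v_{q-1}\}$ whose other vertices are internal. Then $T$ does not have length two, and if $b\in W\cup\{v_1,v_q\}$, then it does not have length three.
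\end{lemma}

\begin{proof}
A $5$-cycle $D$ has no chord. If there are vertices inside $D$, delete them and color the rest by minimality. The graph in the closed disc of $D$, with $V(D)$ colored, is a good scene. It has fewer uncolored vertices than $S$, because $V(K)\ne P$. So the coloring extends, a contradiction.

A path $T$ violating the lemma splits $G$ into $G_1$ and $G_2$ with $P\subseteq V(G_1)$. By the girth, $G_2$ has a vertex outside $T$, so we can color $S[G_1]$. By Lemma \ref{lem:conn}, no vertex of $W\cup\{v_1,v_q\}$ has a neighbor in $W$. Hence $T$ has size at most $5$ as the colored path of $G_2$, and again the coloring extends by minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Let $x,s,y,t$ be the vertices that follow $v_q$ on $K$. By Lemma \ref{lem:conn}, $x\notin P\cup W$. If $q\le2$, then precoloring $x$ gives a smaller good scene, so $q\ge3$. In each case below we obtain a smaller good scene by removing a connected set that meets $K$; the vertices added to $W$ therefore lie on the new outer face. By Lemma \ref{lem:tools}, this is a contradiction.

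\medskip\noindent
\textbf{Case 1:} \emph{$s\notin W$.} Remove $\{v_q\}$. This adds $x$ and the internal neighbors of $v_q$ to $W$, which stays independent by Lemmas \ref{lem:conn} and \ref{lem:paths}. The new end $v_{q-1}$ has no neighbor in the new set $W$, so the size is at most $q\le5$.

\medskip
From now on $s\in W$, and hence $y\notin P\cup W$.

\medskip\noindent
\textbf{Case 2:} \emph{$t\notin P\cup W$.} Precolor $s$ and then $x$, and remove $\{x,s\}$. The uncolored neighbors of this set are $y$ and some internal vertices. By the girth, they are pairwise nonadjacent and each has only one neighbor in $\{x,s\}$. By Lemmas \ref{lem:conn} and \ref{lem:paths}, none has a neighbor in $(W\setminus\{s\})\cup\{v_1,v_q\}$. So the new scene is good.

\medskip\noindent
\textbf{Case 3:} \emph{$t\in W\cup\{v_1\}$.} Delete the edge $yt$ and move $y$ to $P$, with color $1$ if $t\in Q$ and color $2$ otherwise. A valid coloring for this scene is valid for $S$. Indeed, the edge $yt$ matters only if both its ends have color $2$. In that case $t\in P\cup R$, so the edge joins two different trees, and $t$ is the only vertex of the original set $P\cup R$ in their union.

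Precolor $s$ and then $x$. The uncolored neighbors of $\{x,s,y\}$ are internal, each has only one neighbor in this set, and by Lemma \ref{lem:paths} none has a neighbor in $(W\setminus\{s\})\cup\{v_1,v_q\}$. If they are pairwise nonadjacent, remove $\{x,s,y\}$.

Otherwise there is a $5$-cycle $D=xsyzw$ with $w$ and $z$ internal. By Lemma \ref{lem:paths}, the neighbors of $w$ and $z$ in $K-V(D)$ belong to $\{v_2,\dots,v_{q-1}\}$, and by the girth each of $w,z$ has at most one. Suppose that $wv_i$ and $zv_j$ are both edges. Planarity gives $j\le i$, and then the girth gives $i\le q-2\le3$ and $j\le i-2\le1$, which is impossible. So we can precolor $w$ and $z$, starting with the one that has a neighbor $v_i$, if there is one.

Now remove $V(D)$. Its uncolored neighbors are internal, and each has only one neighbor on $D$. None has a neighbor in $(W\setminus\{s\})\cup\{v_1,v_q\}$, by Lemma \ref{lem:paths} applied to paths of length two or three from $x$, $s$ or $y$. If two of them were adjacent, they would form a $5$-cycle with a subpath $dmd'$ of $D$. That cycle and $D$ would both bound inner faces of $G$, so $m$ would be an internal vertex of degree two, contrary to Lemma \ref{lem:conn}. Thus the new scene is good.
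\end{proof}

We now allow $4$-cycles. A \emph{frame} $(G,C,\delta)$ consists of a triangle-free plane graph $G$ whose outer face is bounded by a cycle $C$ of length four or five, and a coloring $\delta$ of $C$ such that $\delta^{-1}(1)$ is independent, and nonempty if $C$ has length five. Note that cycles of length at most five in $G$ have no chords. For a coloring $\varphi$ of $G$, write $F=G[\varphi^{-1}(2)]$. We call $\varphi$ a \emph{solution} if it extends $\delta$ and
\begin{itemize}
\item[(S1)] $\varphi^{-1}(1)$ is independent;
\item[(S2)] every cycle of $F$ is null;
\item[(S3)] distinct components of $C\cap F$ lie in distinct components of $F$.
\end{itemize}
Condition (S3) is a weak form of the superextension used in this area; see, for instance, \cite{LY}.

\begin{lemma}\label{lem:glue}
Let $(G,C,\delta)$ be a frame and let $D$ be a cycle of length at most five in $G$. Let $G_1$ be $G$ without the vertices inside $D$, and let $G_2$ be the subgraph in the closed disc of $D$. If $\varphi_1$ is a solution of $(G_1,C,\delta)$, then $(G_2,D,\varphi_1|_D)$ is a frame, and for every solution $\varphi_2$ of it, $\varphi_1\cup\varphi_2$ is a solution of $(G,C,\delta)$.
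\end{lemma}

\begin{proof}
The first claim holds because a $5$-cycle is not null, and (S1) is clear. Consider a path of $F$ with both ends on $D$ and otherwise inside $D$. By (S3) for $\varphi_2$, its ends are joined by a path of $D\cap F$, and by (S2) the two paths form a null cycle. Replacing paths of the first kind by paths of the second turns a path of $F$ between vertices of $C$ into a walk of $F\cap G_1$. This gives (S3). It also turns a cycle of $F$ not contained in $G_2$ into a closed walk of $F\cap G_1$ that differs from it by a null set. This gives (S2).
\end{proof}

\begin{theorem}\label{thm:frame}
Every frame $(G,C,\delta)$ has a solution.
\end{theorem}

\begin{proof}
Take a counterexample with $|V(G)|$ minimum. By Lemma \ref{lem:glue}, every cycle of length at most five other than $C$ bounds an inner face. Every internal vertex has degree at least three, by the last argument in the proof of Lemma \ref{lem:conn}.

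Suppose that $G$ has no $4$-cycle other than $C$. Delete an edge of $C$ and apply Theorem \ref{thm:five} with $P=V(C)$ and $W=\emptyset$. The resulting coloring satisfies (S1) and (S3). The only possible cycle of $F$ is $C$, which then has length four, so (S2) holds as well.

Hence some $4$-cycle $abcd\ne C$ bounds an inner face. The vertices $a$ and $c$ are not both on $C$. Otherwise one of $b,d$, say $b$, would be internal, the path $abc$ would cut the disc of $C$ into two faces, and $b$ would have degree two. Similarly, $b$ and $d$ are not both on $C$.

Call a path $U$ from $a$ to $c$ \emph{bad} if it has length three, or if it has length four and $U+abc$ is not null. Using $adc$ in place of $abc$ gives the same notion. Define bad paths from $b$ to $d$ in the same way. A bad path from $a$ to $c$ avoids $b$ and $d$. Indeed, as $G$ is triangle-free, such a path through $b$ would have length four and contain $ab$ or $bc$, and then $U+abc$ would be a $4$-cycle.

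We claim that one of the two diagonals has no bad path. Suppose that $U$ is a bad path from $a$ to $c$ and $U'$ is one from $b$ to $d$. By planarity they meet; let $y$ be any common vertex. If $y$ is adjacent to $a$, then it is adjacent to neither $b$ nor $d$, so $U'=bxyzd$ for some $x$ and $z$. But then $U'+bad$ is the sum of the $4$-cycles $abxy$ and $ayzd$, a contradiction. By symmetry, $y$ is adjacent to none of $a,b,c,d$. Thus $U$ and $U'$ have length four and meet only in their middle vertex. With $abcd$ they form a wheel $H$ with four spokes, each subdivided once. The faces of $H$ are bounded by $abcd$ and by four $5$-cycles. The outer one of these $5$-cycles has vertices inside it, so it is $C$, and the other three bound faces of $G$. Hence $G=H$. But $H$ has an internal vertex of degree two. This proves the claim.

We may therefore assume that no path from $a$ to $c$ is bad. Obtain $G'$ by identifying $a$ and $c$ across the face and merging parallel edges. Then $(G',C,\delta)$ is a frame, and by minimality it has a solution. Let $\varphi$ be the corresponding coloring of $G$. Edges and walks of $G$ map to edges and walks of $G'$, so $\varphi$ satisfies (S1) and (S3).

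To check (S2), let $\pi$ be the linear map from sets of edges of $G$ to sets of edges of $G'$ induced by the identification. A $4$-cycle of $G'$ is the image of a $4$-cycle of $G$ or of a path $U$ of length four from $a$ to $c$. In the second case it is also the image of $U+abc$, which is null. Hence every null set of $G'$ is the image of a null set of $G$.

Now let $Z$ be a cycle of $F$. Then $\pi(Z)$ is a sum of cycles of color $2$ in $G'$, so it is null. Choose a null set $N$ of $G$ with $\pi(N)=\pi(Z)$. Since $\pi(Z+N)=\emptyset$, the set $Z+N$ is a union of paths of length two from $a$ to $c$. Their number is even, because $a$ has even degree in $Z+N$. Any two of them form a $4$-cycle, so $Z+N$ is null, and so is $Z$. Thus $\varphi$ is a solution, a contradiction.
\end{proof}

It remains to bound the treewidth. We use a standard construction, which goes back to Robertson and Seymour \cite{RS}.

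\begin{lemma}\label{lem:cotree}
Let $T$ be a rooted spanning tree of a connected plane multigraph $J$. For each face, take the vertices of the paths of $T$ from the vertices of that face to the root. These sets are the bags of a tree-decomposition of $J$.
\end{lemma}

\begin{proof}
The duals of the edges outside $T$ form a spanning tree of the dual of $J$, which we take as the tree of the decomposition. Every edge lies in a bag. The bags containing a vertex $v$ are those of the faces incident with the subtree $T_v$ rooted at $v$. A walk around $T_v$ visits exactly these faces, in a cyclic order, and crosses at most one edge of $T$. So they form a subtree.
\end{proof}

A solution is \emph{thin} if $F$ has a tree-decomposition of width at most $15$ such that, for every $4$-cycle $D$ bounding a face of $G$, each component of $D\cap F$ is contained in a bag.

\begin{lemma}\label{lem:thin}
Let $(G,C,\delta)$ be a frame in which $C$ has length four and every $4$-cycle bounds a face. Then it has a thin solution.
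\end{lemma}

\begin{proof}
We regard $G$ as drawn on the sphere, and call a face a \emph{square} if its boundary is a $4$-cycle. Let $\varphi_0$ be a solution given by Theorem \ref{thm:frame}, and let $F_0=G[\varphi_0^{-1}(2)]$.

Suppose first that some face $f$ is not a square, and let $\Omega$ be the face of $F_0$ containing $f$. For a cycle $Z$ of $F_0$, let $\Delta_Z$ be the closed disc bounded by $Z$ that does not contain $f$. By (S2), $Z$ is the sum of the boundaries of a set of squares. This set does not contain $f$, and one enters or leaves it exactly when crossing $Z$. So it is the set of faces in $\Delta_Z$.

Let $\Delta_1,\dots,\Delta_k$ be the maximal discs of the form $\Delta_Z$. They are bounded by outer cycles of blocks of $F_0$, and their interiors are disjoint. Every face of $G$ lies in $\Omega$ or in some $\Delta_i$. Call a vertex of $G$ \emph{buried} if it is in the interior of some $\Delta_i$. Call the vertices of $F_0$ that are not buried \emph{exposed}; these are the vertices incident with $\Omega$. If instead all faces of $G$ are squares, let $k=1$, let $\Delta_1$ be the whole sphere, and call every vertex buried.

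All faces in $\Delta_i$ are squares, so the subgraph of $G$ in $\Delta_i$ has a bipartition $(A_i,B_i)$. If $\Delta_i$ contains the outer face, we name the classes so that $\delta^{-1}(1)\subseteq A_i$. Obtain $\varphi$ from $\varphi_0$ by recoloring the buried vertices. A buried vertex of $\Delta_i$ receives color $1$ if it is in $A_i\setminus\delta^{-1}(2)$, and color $2$ otherwise. Then $\varphi$ extends $\delta$.

Let $X$ be the set of buried vertices of color $2$ that belong to the class $A_i$ of their disc. Then $X\subseteq V(C)$ and $|X|\le2$, and if $|X|=2$, then $C\subseteq F$. Moreover,
\begin{itemize}
\item[($\star$)] if $v\in V(F)\setminus X$ is buried, then every neighbor of $v$ in $F$ is exposed or in $X$.
\end{itemize}

We check that $\varphi$ is a solution. Condition (S1) holds because the boundary of each $\Delta_i$ has color $2$. Every cycle of $F$ has a side that consists of squares, namely the side avoiding $\Omega$ if $\Omega$ is defined. This gives (S2). Condition (S3) matters only if $C\cap F$ consists of two opposite vertices $u,w$, and then $X=\emptyset$. Suppose that $F$ has a path from $u$ to $w$. By ($\star$), each buried vertex of this path other than $u$ and $w$ lies between two vertices on the boundary of its disc, so it can be bypassed along that boundary. This gives a walk from $u$ to $w$ in $F_0$, contrary to (S3) for $\varphi_0$.

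We now show that $\varphi$ is thin. For each square with exactly three vertices in $F$, add to $F$ an edge between the ends of this three-vertex path, drawn in the square close to the path. Call the resulting plane multigraph $H$. If $f$ is defined, add to $H$ a vertex $o$ in $f$, adjacent to all vertices of the face of $H$ that contains $f$. This face arises from $\Omega$ by cutting off some triangles. An exposed vertex that is not on it is the middle vertex of one of the paths above, and the ends of that path are on it. So every exposed vertex is at distance at most two from $o$.

Let $J$ be a component of $H$ with more than one vertex. By ($\star$), it contains $o$ or a vertex of $X$. We choose a set $Y$ that induces a connected subgraph of $J$, contains $V(J)\cap(X\cup\{o\})$, and has at most six vertices other than $o$. This is possible for the following reason. The set $X$ becomes connected after adding at most one vertex of $C$. If $J$ contains $o$ and meets $X$, then $F$ has a path from $X$ to an exposed vertex. By ($\star$), a shortest such path has length at most two, so at most three further vertices connect $X$ to $o$.

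Extend a spanning tree of $J[Y]$ to a spanning tree $T$ of $J$ by breadth-first search from $Y$, and root $T$ in $Y$. The path of $T$ from an exposed vertex to the root has at most two vertices outside $Y$. By ($\star$), the path from any other vertex has at most three.

Call a square \emph{full} if all four of its vertices are in $F$. Add edges to $J$ until each face other than the full squares has at most three vertices, and apply Lemma \ref{lem:cotree}. The bag of such a face has at most nine vertices outside $Y$. A full square lies in some $\Delta_i$, and its two vertices in $A_i$ are exposed or in $X$. So its bag has at most $2+2+3+3=10$ vertices outside $Y$. After $o$ is deleted, all bags have at most $16$ vertices.

Joining the decompositions of the components gives a tree-decomposition of $F$ of width at most $15$. Each full square lies in a bag. For any other square with boundary $D$, each component of $D\cap F$ is a clique of $H$, and so it lies in a bag too.
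\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on $|V(G)|$ that every frame $(G,C,\delta)$ with $C$ of length four has a thin solution. By Lemma \ref{lem:thin}, we may assume that some $4$-cycle $D\ne C$ has a vertex inside it. Define $G_1$ and $G_2$ as in Lemma \ref{lem:glue}. By induction there are a thin solution $\varphi_1$ of $(G_1,C,\delta)$ and a thin solution $\varphi_2$ of $(G_2,D,\varphi_1|_D)$, and their union is a solution.

Let $J$ be a component of $F\cap G_2$. By (S3) for $\varphi_2$, the graph $J\cap G_1$ is empty or is one component of $D\cap F$. Since $D$ bounds a face of both $G_1$ and $G_2$, each of the two tree-decompositions has a bag containing $J\cap G_1$. Restrict the second decomposition to $J$, and attach it to the first by an edge between these bags. Doing this for every $J$ shows that $\varphi_1\cup\varphi_2$ is thin.

Now let $G$ be any triangle-free plane graph. Draw a new $4$-cycle around $G$, disjoint from it, and give its vertices color $2$. In a thin solution of this frame, the vertices of color $1$ form the required set $I$.

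Finally, suppose that every $4$-cycle of $G$ bounds a face. If all faces are squares, then $G$ is bipartite and the claim is trivial. Otherwise, recolor the coloring of $G$ just obtained as in the proof of Lemma \ref{lem:thin}, now with no precolored cycle. Conditions (S1) and (S2) hold as before, and $X=\emptyset$, so the buried vertices of $F$ are pairwise nonadjacent.

For each buried vertex $v$ of $F$, join its cyclically consecutive neighbors in $F$ by edges drawn close to the edges at $v$, and delete $v$. After parallel edges are merged, the result is outerplane with outer face $\Omega$. Extend it to a maximal outerplane graph, whose triangles are the bags of a tree-decomposition of width at most $2$. The neighbors of each deleted vertex $v$ of degree at least three bound a polygon, and these polygons have disjoint interiors. Add $v$ to the bags of the triangles in its polygon. The neighbors of each remaining deleted vertex form a clique of size at most two, so it can be put with them in a new bag. Hence $F$ has treewidth at most $3$.
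\end{proof}

\end{document}
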